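\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\DD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}\newtheorem{remark}{Remark}}

\begin{document}

\begin{center}{\LARGE\bf
Lie symmetries of variable coefficient mKdV equations\\ in any space dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We study the group classification problem for mKdV-like equations with time-dependent coefficients in $n$ space variables.
The order is arbitrary, the nonlinearity is any except an affine or logarithmic one, and the principal symbol has nonzero Hessian.
The class is shown to be normalized, and normal forms are found for its equations with additional Lie symmetries.
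For $n\ge2$ the maximal Lie invariance algebra has dimension at most $\frac12n(n-1)+4$.
This bound is sharp for every dimension and order, and for polynomial nonlinearities all equations attaining it are determined.
Explicit classification lists are given for planar mKdV equations and for modified Zakharov--Kuznetsov equations in any dimension.
\end{quote}

\section{Introduction}

Equations of KdV and mKdV type with time-dependent coefficients model waves in slowly changing media, and many papers deal with their Lie symmetries.
Such problems become tractable once the point transformations between the equations are known.
In this way Vaneeva~\cite{V} classified the Lie symmetries of the equations
\begin{equation}\label{old}
u_t+f(t)u^2u_x+g(t)u_{xxx}+h(t)u+(p(t)+q(t)x)u_x+k(t)uu_x+l(t)=0,\quad fg\ne0,
\end{equation}
under the constraint $2lf=k_t+kh-kf_t/f$.
She found three inequivalent extensions of the algebra $\langle\p_x\rangle$.
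The largest dimension, three, occurs only for equations similar to the constant coefficient mKdV equation.

Our purpose is to extend these results to any number of space variables, any order and almost any nonlinearity.
We fix $n\ge1$ and $r\ge2$ and consider the class
\begin{equation}\label{main}
u_t+\big(F(t,u)+Q(t)x\big)\cdot\nabla u+g(t,\nabla)u+h(t)u+l(t)=0,\qquad x\in\R^n.
\end{equation}
Here $F$ takes values in $\R^n$, $Q$ is an $n\times n$ matrix, and $g(t,\xi)=g_2+\dots+g_r$, where $g_j$ is a form of degree $j$ in $\xi\in\R^n$.
All coefficients are real and smooth. For every $t$ we require that
\begin{itemize}
\item[(C1)] the Hessian determinant $\det(\p^2g_r/\p\xi_i\p\xi_j)$ is a nonzero polynomial in $\xi$;
\item[(C2)] for constants $(a,b)\ne(0,0)$, the function $(au+b)F_u$ is constant on no interval of $u$.
\end{itemize}
For $n\le4$, condition (C1) only means that $g_r$ cannot be written as a form in fewer than $n$ variables~\cite{GN}.
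Condition (C2) only excludes functions $F$ that are, on some interval, affine in $u$ or in $\ln|u+\mathrm{const}|$.
We call $F$ \emph{polynomial} if it is a polynomial in $u$ of degree $N\ge2$ with nonvanishing leading coefficient. Then (C2) holds.
The whole class~\eqref{old}, with no constraint, is the case $n=1$, $N=2$, $g=g_3$.
Class~\eqref{main} also contains the modified Zakharov--Kuznetsov equation and multidimensional Gardner, modified Kawahara and modified Burgers equations.

The later work closest to~\cite{V} concerns one space variable.
The constraint on~\eqref{old} was in effect removed in~\cite{VKS}, where Gardner equations and forced mKdV equations were classified.
Hamiltonian symmetries of the equations $u_t+f(t,u)u_x+u_{xxx}=0$ were found in~\cite{ARG}, and Kawahara equations with the nonlinearity $\alpha(t)f(u)u_x$ were classified in~\cite{VZMB}.
Coefficients depending on both $t$ and $x$ were allowed in~\cite{GLZ} for third-order equations, and in~\cite{OBP} for equations of any order with the nonlinearity $uu_x$.
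In two space variables, Huang and Ivanova~\cite{HI} classified the time-independent equations $u_t+F(u)_{xxx}+G(u)_{xyy}+H(u)_x=0$.
Paliathanasis and Leach~\cite{PL} treated Zakharov--Kuznetsov equations with either an arbitrary nonlinearity and constant coefficients, or the nonlinearity $uu_x$ and time-dependent coefficients.
We know of no earlier classification, or sharp dimension bound, for arbitrary $n$ and general time-dependent dispersion.

We use the direct method of~\cite{KS}, the theory of normalized classes~\cite{PKE}, and the plan of~\cite{V}, in which coefficients are gauged before symmetries are classified.
Section~2 shows that class~\eqref{main} is normalized.
Section~3 gives normal forms for the equations with additional symmetries.
In Section~4 we prove the sharp bound and, for polynomial $F$, find the equations attaining it.
The normal forms contain constant matrices and tensors, whose further reduction is an algebraic problem that includes the classification of forms in $n$ variables.
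We work out explicit lists for two classes in Section~5.

As is customary in group analysis~\cite{O}, the study is local, and domains are shrunk when necessary.
We write $\p_i=\p/\p x_i$ and $u_i=\p_iu$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.

\section{Equivalence transformations and reduction of class~(\ref{main})}

A class is \emph{normalized} if every point transformation between two of its equations is induced by an element of its equivalence group.
By (C1), the image of the map $\xi\mapsto\nabla_\xi g_r$ has nonempty interior.
In particular, the derivatives $\p g_r/\p\xi_i$ are linearly independent.

\begin{theorem}\label{T1}
Class~\eqref{main} is normalized. Its equivalence group $G^\sim$ is given by the formulas
\begin{equation}\label{group}
\begin{split}
&\tilde t=T(t),\quad \tilde x=B(t)x+\gamma(t),\quad \tilde u=\theta(t)u+\psi(t),\\
&T_t\,\tilde g(\tilde t,\xi)=g(t,B\tr\xi),\quad T_t\tilde Q=(B_t+BQ)B^{-1},\quad T_t(\tilde F+\tilde Q\gamma)=BF+\gamma_t,\\
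&T_t\tilde h=h-\theta_t/\theta,\quad T_t(\tilde l+\tilde h\psi)=\theta l-\psi_t,
\end{split}
\end{equation}
where $T$, $\theta$, $\psi$, the vector $\gamma$ and the matrix $B$ are smooth functions of $t$ with $T_t\,\theta\det B\ne0$.
\end{theorem}

\begin{proof}
Let a point transformation $(\tilde t,\tilde x,\tilde u)=(T,X,U)(t,x,u)$ connect two equations $E=0$ and $\tilde E=0$ of the form~\eqref{main}.

\emph{Step 1: $T=T(t)$.}
By the chain rule, each $r$th order derivative of $\tilde u$ is affine in the $r$th order derivatives of $u$.
Its symbol is the corresponding monomial in the transformed covector $(\tilde\omega,\tilde\xi)$, multiplied by the nonvanishing factor $\nu=U_u-\tilde u_{\tilde t}T_u-\tilde\nabla\tilde u\cdot X_u$.
The two equations define the same hypersurface in the jet space, so on it their principal symbols are proportional:
\begin{equation}\label{symbol}
\nu\,\tilde g_r(T,\tilde\xi)=\mu\,g_r(t,\xi),\qquad \xi_i=\tilde\omega\,\mathrm D_iT+\tilde\xi\cdot\mathrm D_iX,\qquad \mu\ne0,
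\end{equation}
where $\mathrm D_i=\p_i+u_i\p_u$.
Differentiation in $\tilde\omega$ gives $\sum_i(\mathrm D_iT)\,\p g_r/\p\xi_i=0$ for all $\xi$.
Hence $\mathrm D_iT=0$. The $u_i$ are unconstrained, so $T=T(t)$.

\emph{Step 2: $X$ is affine in $x$ and independent of $u$.}
Now $\tilde E$ is affine in $u_t$ with coefficient $\nu/T_t$. Therefore $T_t\tilde E=\nu E$ identically, and~\eqref{symbol} becomes
\[
T_t\,\tilde g_r(T,\tilde\xi)=g_r(t,\xi),\qquad \xi_i=\tilde\xi\cdot(X_{x_i}+X_uu_i).
\]
Differentiation in $u_1$ gives $X_u=0$.
Differentiation in $x$ then gives $S(\xi)\nabla_\xi g_r(\xi)=0$, where $S(\xi)=(\tilde\xi\cdot X_{x_ix_j})$ is a symmetric matrix that, for fixed $(t,x)$, is linear in $\xi$.
We differentiate this identity with respect to $\xi$ in a direction $\zeta$ and take the scalar product with $\nabla_\xi g_r(\xi)$.
The term containing $S(\xi)$ drops out by the identity itself, which leaves
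\[
\nabla_\xi g_r(\xi)\cdot S(\zeta)\nabla_\xi g_r(\xi)=0.
\]
The gradients fill an open set, so $S(\zeta)=0$ for every $\zeta$. Thus $X=B(t)x+\gamma(t)$.

\emph{Step 3: $U=\theta(t)u+\psi(t)$.}
In the identity $T_t\tilde E=U_uE$, consider the terms that are quadratic in derivatives of $u$ and have total order $r$.
They come only from $g_r(t,\nabla)U$, and their sum is $U_{uu}\big(\frac12g_r(t,\nabla)u^2-u\,g_r(t,\nabla)u\big)$.
The expression in brackets is nonzero, so $U=\theta(t,x)u+\psi(t,x)$.
Collecting the coefficients of $\nabla u$ and differentiating them in $u$, we obtain
\[
T_t\,\theta\,\tilde F_{\tilde u}(T,\theta u+\psi)=BF_u(t,u).
\]
The right-hand side does not depend on $x$, so differentiation in $x_i$ yields $\big((\theta_{x_i}u+\psi_{x_i})F_u\big)_u=0$.
By (C2), $\theta$ and $\psi$ depend on $t$ only.

Finally, such a change of variables turns $\theta E$ into
\[
T_t\tilde u_{\tilde t}+\big(B_tx+\gamma_t+B(F+Qx)\big)\cdot\tilde\nabla\tilde u+g(t,B\tr\tilde\nabla)\tilde u+(h-\theta_t/\theta)(\tilde u-\psi)+\theta l-\psi_t.
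\]
This gives~\eqref{group} and shows that the change applies to every equation of the class.
\end{proof}

Choosing $T=t$ and solving the linear equations $B_t=-BQ$, $\theta_t=h\theta$, $\psi_t=\theta l$, we map any equation~\eqref{main} to the subclass
\begin{equation}\label{red}
u_t+F(t,u)\cdot\nabla u+g(t,\nabla)u=0.
\end{equation}
Setting $Q$, $h$, $l$ and their tilded counterparts to zero in~\eqref{group} gives the following.

\begin{corollary}\label{C1}
Class~\eqref{red} is normalized. Its equivalence group $G_0^\sim$ is singled out in $G^\sim$ by the condition that $B$, $\theta$ and $\psi$ are constant.
\end{corollary}

Thus classifying~\eqref{red} up to $G_0^\sim$-equivalence is the same as classifying~\eqref{main} up to arbitrary point transformations.

The function $\gamma$ adds an arbitrary function of $t$ to $F$. We therefore describe an equation~\eqref{red} by the curve
\[
v(t)=\big(F_u(t,\cdot),\,g(t,\cdot)\big).
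\]
The group $\mathcal H=\mathrm{GL}(n,\R)\times\mathrm{Aff}(1,\R)$ acts linearly on such pairs by
\[
(B,\theta,\psi)\,v=\big(\theta^{-1}BF_u(t,(u-\psi)/\theta),\ g(t,B\tr\xi)\big),
\]
and $G_0^\sim$ acts by $T_t\tilde v(\tilde t)=(B,\theta,\psi)\,v(t)$.
We write elements of the Lie algebra $\mathfrak h$ of $\mathcal H$ as $M=(A,a,b)$ and identify them with the block diagonal matrices having blocks $A$ and $\left(\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right)$. They act by
\[
Mv=\big(AF_u-((au+b)F_u)_u,\ A*g\big),\qquad A*g:=(A\tr\xi)\cdot\nabla_\xi g.
\]

\section{Lie symmetries}

By Corollary~\ref{C1}, every Lie symmetry operator of an equation~\eqref{red} has the form
\[
\tau(t)\p_t+(Ax+\chi(t))\cdot\nabla+(au+b)\p_u
\]
with constant $M=(A,a,b)$.
Differentiating~\eqref{group} along its flow, we find that it is admitted if and only if
\begin{equation}\label{det}
(\tau F)_t+(au+b)F_u=AF+\chi_t,\qquad (\tau g)_t=A*g.
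\end{equation}
Elimination of $\chi$ leaves the single classifying equation
\begin{equation}\label{cl}
(\tau v)_t=Mv.
\end{equation}
Each solution $(\tau,M)$ of~\eqref{cl} determines $\chi$ up to a constant vector. We denote the resulting operator by $\Gamma(\tau,M)$.

An operator that vanishes for $t$ in a subinterval has $M=0$, and then~\eqref{det} shows that it vanishes identically.
So no symmetry is lost when the domain is shrunk.
An operator admitted by all equations~\eqref{red} has $\tau=0$, as one sees by comparing $g$ with $e^tg$. Then $A=0$, $a=b=0$ and $\chi_t=0$.
The kernel algebra of the class is therefore $\langle\p_1,\dots,\p_n\rangle$.

Let $A^{\max}$ be the maximal Lie invariance algebra of the equation, let $\mathfrak t$ be the space of the components $\tau$ of its elements, and put
\[
\mathfrak s=\{M\in\mathfrak h\mid Mv(t)=0\text{ for all }t\}.
\]
Then
\begin{equation}\label{dim}
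\dim A^{\max}=n+\dim\mathfrak s+\dim\mathfrak t.
\end{equation}

\begin{theorem}\label{T2}
The algebra $A^{\max}$ of an equation~\eqref{red} is spanned by $\p_1,\dots,\p_n$, the operators $\Gamma(0,M)$ with $M\in\mathfrak s$, and at most two further operators.
Up to $G_0^\sim$-equivalence, further operators occur exactly in the following cases.
\begin{enumerate}
\item[\rm 1.] $v(t)=e^{tM_1}v_0$ with constant $v_0$ and $M_1\in\mathfrak h$. The operator $\Gamma(1,M_1)$ is admitted.
\item[\rm 2.] In addition, $M_2v_0=v_0$ and $[M_2,M_1]-M_1\in\mathfrak s$ for some $M_2\in\mathfrak h$. The operator $\Gamma(t,M_2)$ is admitted as well.
\end{enumerate}
If $F$ is polynomial, then in case~{\rm 2} one can take $M_2=(\operatorname{diag}(w_1,\dots,w_n),w_0,0)$ and $[M_2,M_1]=M_1$.
\end{theorem}

\begin{proof}
Suppose that $\mathfrak t\ne0$. Near a point where some $\tau$ does not vanish, a change of $t$ makes this $\tau$ equal to $1$ and moves the point to $t=0$.
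Then~\eqref{cl} reads $v_t=M_1v$, which is case~1.

In particular, $g$ is analytic in $t$. By~\eqref{det}, $\tau g$ is analytic for every $\tau\in\mathfrak t$, and hence so is $\tau$.
The coefficients of the polynomial $g$ span a nonzero finite-dimensional space of analytic functions of $t$.
By~\eqref{det}, this space is invariant under $y\mapsto(\tau y)_t$.
If a nonzero $\tau\in\mathfrak t$ had a zero of order at least two at $t=0$, this map would send each nonzero $y$ to a nonzero function vanishing to a higher order.
That is impossible in a finite-dimensional space.
Hence $\tau$ is determined by $\tau(0)$ and $\tau_t(0)$, and $\dim\mathfrak t\le2$.

Let $\dim\mathfrak t=2$. Taking commutators with $\Gamma(1,M_1)$ shows that $\mathfrak t$ is closed under differentiation.
So it is $\langle1,t\rangle$ or $\langle1,e^{\lambda t}\rangle$ with $\lambda\ne0$.
The change $\tilde t=(1-e^{-\lambda t})/\lambda$ reduces the second possibility to the first.
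For $\tau=t$, equation~\eqref{cl} says that $z:=M_2v-v-tM_1v$ vanishes. We have
\[
z(0)=M_2v_0-v_0,\qquad z_t=M_1z+([M_2,M_1]-M_1)v.
\]
Thus $z=0$ is equivalent to the conditions of case~2.

Now let $F$ be polynomial, so that $v$ takes values in a finite-dimensional $\mathcal H$-module $V$.
Put $v_j=M_1^jv_0$. Differentiating $(tv)_t=M_2v$ at $t=0$ gives $M_2v_j=(j+1)v_j$.
Let $\bar M_2\in\mathfrak h$ be the matrix that acts on each complex generalized eigenspace of $M_2$ as the real part of the eigenvalue.
Since $V$ is obtained from the matrix representation of $\mathcal H$ by tensor operations, the actions of $\bar M_2$ and $M_2$ on $V$ are related in the same way.
Hence $\bar M_2v_j=(j+1)v_j$.

Decompose $M_1=\sum_\lambda M^{(\lambda)}$, where $[\bar M_2,M^{(\lambda)}]=\lambda M^{(\lambda)}$.
Comparing eigenvalues of $\bar M_2$ in the equality $M_1v_j=v_{j+1}$ gives $M^{(1)}v_j=v_{j+1}$.
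So the pair $(M_1,M_2)$ can be replaced by $(M^{(1)},\bar M_2)$ without changing $v$.
Finally, $\bar M_2$ is diagonalized by an element of $\mathcal H$.
\end{proof}

These normal forms are simpler in the original class.
Let $M_1=(A,a,b)$ and $v_0=(F^0_u,g^0)$. Transformation~\eqref{group} with $T=t$, $(B,\theta,\psi)=e^{-tM_1}$ and a suitable $\gamma$ maps the equation of case~1 to
\begin{equation}\label{aut}
u_t+\big(F^0(u)-Ax\big)\cdot\nabla u+g^0(\nabla)u+au+b=0.
\end{equation}
For polynomial $F$ we take $F^0(0)=0$.
The conditions $M_2v_0=v_0$ and $[M_2,M_1]=M_1$ with diagonal $M_2$ then say that $a=0$ and that the other terms of~\eqref{aut} can occur only as follows:
\begin{equation}\label{weights}
u^ju_i\ \text{ if }w_i-jw_0=1,\quad x_ju_i\ \text{ if }w_i-w_j=1,\quad \p^\alpha u\ \text{ if }\textstyle\sum_i\alpha_iw_i=1,\quad 1\ \text{ if }w_0=1.
\end{equation}
This is invariance under the scaling
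\[
\DD(w_1,\dots,w_n;w_0)=t\p_t+w_1x_1\p_1+\dots+w_nx_n\p_n+w_0u\p_u.
\]

\begin{corollary}\label{C2}
An equation~\eqref{main} has $\dim\mathfrak t\ge1$ if and only if it is similar to a time-independent equation~\eqref{aut}.
For polynomial $F$, it has $\dim\mathfrak t=2$ if and only if it is similar to an equation~\eqref{aut} with $a=0$ and $F^0(0)=0$ whose terms obey~\eqref{weights} for some real $w_0,\dots,w_n$.
\end{corollary}

\begin{remark}
For class~\eqref{old} we have $\mathfrak s=0$, and~\eqref{weights} forces $w_1=\frac13$, $w_0=-\frac13$, which leaves only the mKdV equation.
For $F=u^2$, case~1 gives power and exponential functions $g(t)$ after the gauge $f=1$ is restored. This recovers the list of~\cite{V}.
\end{remark}

\section{Equations with the largest invariance algebras}

\begin{theorem}\label{T3}
For every equation~\eqref{main}, $\dim A^{\max}\le3$ if $n=1$, and
\[
\dim A^{\max}\le\tfrac12n(n-1)+4\qquad\text{if }n\ge2.
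\]
\end{theorem}

\begin{theorem}\label{T4}
Let $n\ge2$ and let $F$ be polynomial of degree $N$.
An equation~\eqref{main} has $\dim A^{\max}=\frac12n(n-1)+4$ if and only if it is similar to
\begin{equation}\label{extr}
u_t+u^Nu_1\pm P(\nabla)u=0,
\end{equation}
where $P$ is one of the following forms:
\begin{itemize}
\item[\rm(i)] $\xi_1^m(\varepsilon_2\xi_2^2+\dots+\varepsilon_n\xi_n^2)^s$, with $n\ge3$ and $m\ge1$;
\item[\rm(ii)] $\xi_1^m(\xi_1\xi_2+\varepsilon_3\xi_3^2+\dots+\varepsilon_n\xi_n^2)^s$, with $n\ge3$ and $m\ge0$;
\item[\rm(iii)] $\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}$, with $n\in\{2,3\}$, all $\alpha_i\ge1$ and $\alpha_1+\dots+\alpha_n=r$.
\end{itemize}
Here $\varepsilon_j=\pm1$, $s\ge1$ and $m+2s=r$.
In particular, the bound is attained for all $n\ge2$, $r\ge2$ and $N\ge2$.
\end{theorem}

The proofs rest on two algebraic lemmas.
The first uses the classical device of bounding an isotropy algebra by means of an invariant quadratic form~\cite{K}.
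A problem related to the second, for hyperbolic forms in three variables, was solved in~\cite{LS}.

Let $n\ge2$, let $P$ be a real form of degree $r\ge2$ with nonzero Hessian determinant, and let $f\in\R^n$ be nonzero. Put
\[
\mathfrak k=\{A\mid A*P=0,\ Af\in\R f\},\qquad \mathfrak k_0=\{A\in\mathfrak k\mid Af=0\},\qquad d=\tfrac12(n-1)(n-2).
\]

\begin{lemma}\label{L1}
$\dim\mathfrak k_0\le d$, and hence $\dim\mathfrak k\le d+1$.
\end{lemma}

\begin{proof}
Call a point $\xi$ \emph{generic} if the Hessian matrix $H$ of $P$ at $\xi$ is invertible, $f\cdot\xi\ne0$, and $f$ and $\nabla P(\xi)$ are linearly independent.
Generic points form a dense open set. For such $\xi$, the map $A\mapsto A\tr\xi$ sends $\mathfrak k_0$ into the $(n-2)$-dimensional space
\[
W(\xi)=\{z\mid f\cdot z=\nabla P(\xi)\cdot z=0\}.
\]
Let $A$ lie in the kernel of this map. Differentiating the identity $A*P=0$ twice at $\xi$ gives $AH+HA\tr=0$.
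Thus $A\tr=CH$ with $C$ skew-symmetric.
Moreover, $Cf=-H^{-1}Af=0$ and $(r-1)C\nabla P(\xi)=CH\xi=0$, so the image of $C$ lies in $W(\xi)$.
Such matrices $C$ form a space of dimension $\frac12(n-2)(n-3)$, and $n-2+\frac12(n-2)(n-3)=d$.
\end{proof}

\begin{lemma}\label{L2}
If $\dim\mathfrak k=d+1$, then in suitable linear coordinates with $\xi_1=f\cdot\xi$ the form $P$ is a constant multiple of one of the forms {\rm(i)--(iii)}.
\end{lemma}

\begin{proof}
Take $f=e_1$ and write $P_j=\p P/\p\xi_j$.
By assumption, $\mathfrak k$ contains a matrix $A_1$ with $A_1e_1=e_1$, and all estimates in the proof of Lemma~\ref{L1} are equalities.
That is, at each generic point the map $\mathfrak k_0\to W(\xi)$ is onto, and every matrix $C$ described there gives an element of $\mathfrak k_0$.

\emph{Step 1.} We show that there are linear forms $L_2,\dots,L_n$, not all zero, such that
\begin{equation}\label{LP}
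L_iP_j=L_jP_i,\qquad 2\le i,j\le n.
\end{equation}
For $n=2$ take $L_2=\xi_1$.
For $n=3$ take a nonzero $A\in\mathfrak k_0$ and put $Y=A\tr\xi$. Then $Y_1=0$ and $Y_2P_2+Y_3P_3=0$, so $(L_2,L_3)=(Y_3,-Y_2)$ works.

Let $n\ge4$. Fix a generic point $\xi^0$ with Hessian matrix $H$, and choose coordinates in which $W(\xi^0)=\langle e_3,\dots,e_n\rangle$.
For $j\ge3$ put $L_j=(H\xi)_j$. These forms are linearly independent, and $L_j(\xi^0)=(r-1)P_j(\xi^0)=0$.
The matrices $C=e_ie_j\tr-e_je_i\tr$ give~\eqref{LP} for $i,j\ge3$.
Hence $P_j=L_jR$ for all $j\ge3$, with one polynomial $R$.
Since $P_j$ and $L_j$ have the same nonzero gradient at $\xi^0$, we get $R(\xi^0)=1$.

There is $A\in\mathfrak k_0$ for which $Y=A\tr\xi$ has $Y_2\ne0$.
Otherwise $W(\xi)=\langle e_3,\dots,e_n\rangle$ for all generic $\xi$, and $P_3$ would vanish identically.
For this $A$ we have $Y_2P_2=-R\sum_{j\ge3}Y_jL_j$.
The linear form $Y_2$ vanishes at $\xi^0$, so it does not divide $R$.
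Therefore it divides the sum, and $P_2=L_2R$ for some linear form $L_2$. This proves~\eqref{LP}.

\emph{Step 2.} Put $Z=A_1\tr\xi-\xi$. Then $Z_1=0$, and Euler's identity gives $\sum_{j\ge2}Z_jP_j=-rP$.
By~\eqref{LP}, the quadratic form $\Omega=\sum_{j\ge2}Z_jL_j$ satisfies
\[
\Omega P_i=-rL_iP,\qquad i\ge2.
\]
In particular, $\Omega\ne0$.
Let $\pi$ be a real irreducible factor of $P$, of multiplicity $\kappa$, that is not proportional to $\xi_1$.
Choose $i\ge2$ with $\p\pi/\p\xi_i\ne0$. Then $\pi^\kappa$ does not divide $P_i$, so $\pi$ divides $\Omega$.
Thus the product of all distinct factors of this kind has degree at most two.
For $n=2$ it has degree at most one, because $\Omega=\xi_1Z_2$.

\emph{Step 3.} Recall that $P$ cannot be written in fewer than $n$ variables.
If all its factors are linear, we therefore obtain case (iii).
Otherwise $n\ge3$ and $P$ is a multiple of $\xi_1^mq^s$, with a quadratic form $q$.
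The restriction of $q$ to the hyperplane $\xi_1=0$ has rank $n-1$ or $n-2$, since a smaller rank would allow a variable to be eliminated.

For rank $n-2$, completing squares gives $q=\xi_1\xi_2+\sum_{j\ge3}\varepsilon_j\xi_j^2$, which is case (ii).
For rank $n-1$ it gives $q=c\,\xi_1^2+\sum_{j\ge2}\varepsilon_j\xi_j^2$.
From $A_1*\xi_1=\xi_1$ and $A_1*P=0$ we get $A_1*q=-(m/s)q$.
At $\xi=e_1$ this reads $2c=-(m/s)c$. Hence $c=0$, so that $m\ge1$, and we obtain case (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By~\eqref{dim} and Theorem~\ref{T2}, it suffices to estimate $\dim\mathfrak s$.
Fix $t$ and put $P=g_r(t,\cdot)$ and $\varphi(u)=F_u(t,u)$.
Each $(A,a,b)\in\mathfrak s$ satisfies
\[
A*P=0,\qquad A\varphi=((au+b)\varphi)_u.
\]
By (C2), such an element is determined by $A$.
For $n=1$ the first equation gives $A=0$, so $\mathfrak s=0$.

Let $n\ge2$, and choose $u_0$ with $\varphi(u_0)\ne0$.
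If the projection $(A,a,b)\mapsto(a,b)$ of $\mathfrak s$ to $\R^2$ is not onto, its kernel has codimension at most one.
This kernel lies in the algebra $\mathfrak k_0$ associated with $f=\varphi(u_0)$, so $\dim\mathfrak s\le d+1$.

If the projection is onto, then $\varphi_u=A'\varphi$ and $((u-u_0)\varphi)_u=A''\varphi$ for some matrices $A'$ and $A''$.
By the first equation, $\varphi$ is analytic.
By the second, its nonzero Taylor coefficients at $u_0$ are eigenvectors of $A''$ with distinct eigenvalues.
So $\varphi$ is a polynomial.
Its leading coefficient $f$ is an eigenvector of every $A$ coming from $\mathfrak s$. Hence $\mathfrak s$ embeds in $\mathfrak k$, and again $\dim\mathfrak s\le d+1$.

It remains to note that $n+(d+1)+2=\frac12n(n-1)+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We first record some properties of the forms (i)--(iii), with $f=e_1$.

They satisfy (C1). The Hessian determinant of a monomial $\xi^\alpha$ at $(1,\dots,1)$ is $(-1)^n(1-\sum_i\alpha_i)\prod_i\alpha_i\ne0$.
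For (i) and (ii), the Hessian matrix at $(1,1,0,\dots,0)$ is, up to sign, the direct sum of such a $2\times2$ block and an invertible diagonal block.

In each case $\mathfrak k$ contains a matrix $\Lambda=\operatorname{diag}(1,\lambda_2,\dots,\lambda_n)$ with all $\lambda_j\le0$.
For (i) take $\lambda_j=-m/(2s)$. For (ii) take the same values except $\lambda_2=-1-m/s$.
For (iii) take $\lambda_2=-\alpha_1/\alpha_2$ and, if $n=3$, $\lambda_3=0$.

Moreover, $\dim\mathfrak k_0=d$.
For (i) and (ii), $\mathfrak k_0$ contains the $d$-dimensional algebra of infinitesimal isometries of the quadratic factor that fix the linear form $\xi_1$.
For (iii) with $n=3$ it contains $\operatorname{diag}(0,\alpha_3,-\alpha_2)$.

\emph{Sufficiency.}
Equation~\eqref{extr} admits $\p_1,\dots,\p_n$, $\p_t$ and $\DD\big(\frac1r,\dots,\frac1r;\frac{1-r}{rN}\big)$.
It also admits $Ax\cdot\nabla+(\lambda/N)u\p_u$ for each $A\in\mathfrak k$ with $Ae_1=\lambda e_1$.
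This gives $n+2+(d+1)$ independent operators.

\emph{Necessity.}
Let an equation~\eqref{red} with $F=\sum_{j=0}^Nf_j(t)u^j$ attain the bound, so that $\dim\mathfrak s=d+1$ and $\dim\mathfrak t=2$.
Take $P=g_r(0,\cdot)$ and $f=f_N(0)$.
Each element of $\mathfrak s$ satisfies $Af=Naf$, so $\mathfrak s$ embeds in $\mathfrak k$, and by Lemma~\ref{L1} the image is all of $\mathfrak k$.
By Lemma~\ref{L2} we may assume that $f=e_1$ and that $P$ is a multiple of one of the listed forms.

The element $(\Lambda,a,b)\in\mathfrak s$ has $a=1/N$, and a shift of $u$ makes $b=0$.
Then $\Lambda f_j(t)=(j/N)f_j(t)$ for $1\le j\le N$ and all $t$.
The only positive eigenvalue of $\Lambda$ is the simple eigenvalue $1$.
Hence $f_1=\dots=f_{N-1}=0$, and $f_N(t)$ is parallel to $e_1$.
Using $T$ and $\gamma$, we set $F=u^Ne_1$.
Now~\eqref{det} gives $\tau_te_1=(A-Na)e_1$. So every $\tau$ is affine, and $\mathfrak t=\langle1,t\rangle$.

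At a generic point $\xi$, the vectors $A\tr\xi$ with $A\in\mathfrak k$ fill the hyperplane orthogonal to $\nabla P(\xi)$.
Each form $g_j(t,\cdot)$ is annihilated by $\mathfrak k$, so its gradient is parallel to $\nabla P$.
By Euler's identity, $g_j=c_j(t)|P|^{j/r}$ on a small ball in which $P\ne0$. In particular, $g_r=c(t)P$.

For any symmetry,~\eqref{det} now gives $A*P=\kappa P$ with a constant $\kappa$, and hence $A*g_j=(j\kappa/r)g_j$.
For $\tau=1$ and $\tau=t$ we get $c_t=\kappa_1c$ and $c+tc_t=\kappa_2c$. Therefore $\kappa_1=0$ and $\kappa_2=1$.
The same two symmetries then give $\p_tg_j=0$ and $g_j=(j/r)g_j$, so $g_j=0$ for $j<r$.
A scaling of $t$ and $u$ brings the equation to the form~\eqref{extr}.
\end{proof}

For $N=2$ and $r=3$ we obtain the multidimensional counterpart of the characterization of the mKdV equation in~\cite{V}.

\begin{corollary}
Let $n\ge2$, $r=3$ and $N=2$. Up to point transformations, the equations~\eqref{main} with the largest invariance algebra are
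\[
u_t+u^2u_1+\sum_{j=2}^n\varepsilon_ju_{1jj}=0\qquad\text{and}\qquad u_t+u^2u_1+u_{112}+\sum_{j=3}^n\varepsilon_ju_{1jj}=0,\qquad\varepsilon_j=\pm1.
\]
\end{corollary}

\begin{remark}
Neither (C1) nor (C2) can simply be dropped from Theorem~\ref{T3}, whose bound for $n=2$ is five.
The planar equation $u_t+u^2u_x+u_{xxx}=0$ admits $\varphi(y)\p_x$ for every function $\varphi$.
The equation $u_t+uu_x+u_{xxy}=0$ admits the seven operators $\p_t$, $\p_x$, $\p_y$, $t\p_x+\p_u$, $x\p_x-2y\p_y+u\p_u$, $t\p_t+y\p_y-u\p_u$ and $t^2\p_t+tx\p_x+(x-tu)\p_u$.
\end{remark}

\section{Classification lists}

We start with the direct planar analogue of class~\eqref{old}:
\begin{equation}\label{plane}
u_t+\big(f(t)u^2+k(t)u+p(t)+Q(t)\mathbf x\big)\cdot\nabla u+g(t,\nabla)u+h(t)u+l(t)=0,\qquad \mathbf x=(x,y).
\end{equation}
Here $f\ne0$, $k$ and $p$ are vectors, and $g(t,\cdot)$ is any binary cubic form that is not the cube of a linear form.

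\begin{theorem}\label{T5}
Every equation~\eqref{plane} with $\dim A^{\max}>2$ is similar to an equation from cases {\rm 1--14} of Table~{\rm 1}.
\end{theorem}

\begin{center}\small\renewcommand{\arraystretch}{1.4}
\textbf{Table 1.} Lie symmetry extensions in class~\eqref{plane}.\\[1ex]
\begin{tabular}{|c|l|l|}
\hline
no.&\hfil Equation&\hfil Basis of $A^{\max}$\\ \hline
0&general, with $Q=0$, $h=l=0$&$\p_x,\ \p_y$\\ \hline
1&\eqref{plane} with constant coefficients&$e^{tQ}e_1\cdot\nabla,\ e^{tQ}e_2\cdot\nabla,\ \p_t$\\ \hline
2&$u_t+u^2u_x+g(\nabla)u=0$&$\p_x,\ \p_y,\ \p_t,\ \DD(\frac13,\frac13;-\frac13)$\\
3&$u_t+u^2u_x+\delta u_{xyy}+uu_y=0$&$\p_x,\ \p_y,\ \p_t,\ \DD(0,\frac12;-\frac12)$\\
4&$u_t+u^2u_x+\delta u_{xyy}+yu_x=0$&$\p_x,\ t\p_x+\p_y,\ \p_t,\ \DD(1,0;0)$\\
5&$u_t+u^2u_x+\delta u_{xyy}+xu_y=0$&$\p_x+t\p_y,\ \p_y,\ \p_t,\ \DD(-\frac13,\frac23;-\frac23)$\\
6&$u_t+u^2u_x+\delta u_{xyy}+1=0$&$\p_x,\ \p_y,\ \p_t,\ \DD(3,-1;1)$\\
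7&$u_t+u^2u_y+u_{xyy}+uu_x=0$&$\p_x,\ \p_y,\ \p_t,\ \DD(\frac35,\frac15;-\frac25)$\\
8&$u_t+u^2u_y+u_{xyy}+yu_x=0$&$\p_x,\ t\p_x+\p_y,\ \p_t,\ \DD(1,0;-\frac12)$\\
9&$u_t+u^2u_y+u_{xyy}+xu_y=0$&$\p_x+t\p_y,\ \p_y,\ \p_t,\ \DD(-\frac13,\frac23;-\frac16)$\\
10&$u_t+u^2u_y+u_{xyy}+1=0$&$\p_x,\ \p_y,\ \p_t,\ \DD(-5,3;1)$\\ \hline
11&$u_t+u^2u_x+c(t)\,\p_x^j\p_y^{3-j}u=0$&$\p_x,\ \p_y,\ S_j$\\
12&case 11 with $c=\delta t^\rho$, $\rho\ne0$&$\p_x,\ \p_y,\ S_j,\ \DD(0,\frac{\rho+1}{3-j};-\frac12)$\\
13&case 11 with $c=\delta e^t$&$\p_x,\ \p_y,\ S_j,\ (3-j)\p_t+y\p_y$\\
14&case 11 with $c=\delta$&$\p_x,\ \p_y,\ S_j,\ \p_t,\ \DD(0,\frac1{3-j};-\frac12)$\\ \hline
\end{tabular}\\[1.5ex]
\parbox{145mm}{Here $\delta=\pm1$, $j\in\{1,2\}$ and $S_j=(3-j)(2x\p_x+u\p_u)-2jy\p_y$.
In cases 0, 1, 2 and 11 the algebra is maximal provided that the equation is not similar to one from a case with more operators.}
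\end{center}

\begin{proof}
\emph{Suppose that $\mathfrak s\ne0$.}
In the gauge~\eqref{red}, some nonzero $A$ annihilates $g(t,\cdot)$ for all $t$.
Such a matrix preserves the root lines of $g$.
If there were three distinct complex roots, $A$ would be scalar and hence zero.
So we may assume that $g(0,\xi)=\xi_1\xi_2^2$ and $A=\operatorname{diag}(2,-1)$. Then $g=c(t)\xi_1\xi_2^2$.

The equation $Af=2af$ shows that either $f(t)$ is parallel to $e_1$ and $a=1$, or $f(t)$ is parallel to $e_2$ and $a=-\frac12$.
A shift of $u$ makes $b=0$, and then $Ak=ak$ gives $k=0$.
After a change of $t$, removal of $p$, and an interchange of $x$ and $y$ if needed, we arrive at case~11.

For this equation,~\eqref{det} says that $A$ is diagonal, $b=0$, $\chi_t=0$ and
\[
\tau_t=A_{11}-2a,\qquad (\tau c)_t=\big(jA_{11}+(3-j)A_{22}\big)c.
\]
So $\tau$ is affine. The choices $\tau=t$ and $\tau=1$ give cases 12--14, and both are possible at once only for constant $c$.

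\emph{Suppose that $\mathfrak s=0$.}
If $\dim\mathfrak t=1$, Corollary~\ref{C2} gives case~1.
If $\dim\mathfrak t=2$, we have to solve conditions~\eqref{weights}.
For $w_1=w_2$ they give $w_1=\frac13$ and $w_0=-\frac13$, and only the terms of case~2 survive.

For $w_1\ne w_2$, the cubic monomials have distinct weights, and so do $e_1$ and $e_2$.
Hence, up to interchanging $x$ and $y$, the dispersive term is a multiple of $u_{xyy}$, and $f$ is parallel to $e_1$ or $e_2$.
Put $w_2=\sigma$, so that $w_1=1-2\sigma$.
A term $uf\cdot\nabla u$ requires $w_0=0$ and is removed by a shift of $u$ and a choice of $\gamma$.
Each remaining term requires a particular value of $\sigma$:
\[
\begin{array}{l|cccc}
&uu_y\text{ or }uu_x&yu_x&xu_y&1\\ \hline
f\parallel e_1,\ w_0=-\sigma&1/2&0&2/3&-1\\
f\parallel e_2,\ w_0=(\sigma-1)/2&1/5&0&2/3&3
\end{array}
\]
The values in each row are distinct, so at most one of these terms is present.
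One must be present, since otherwise $\mathfrak s\ne0$.
Scalings of $t$, $x$, $y$ and $u$ now give cases 3--10.

It remains to check maximality in cases 3--10. A larger algebra would make the equation similar to that of case~14.
In the gauge~\eqref{red}, $k$ would then be parallel to $f$, and $v(t)$ would be proportional to a constant pair.
The first property fails in cases 3 and~7.
The second fails in the other six cases, where $M_1$ is nilpotent and $M_1v_0\ne0$.
\end{proof}

Cases 2--10 are pairwise inequivalent.
Indeed, for $\mathfrak s=0$ the element $M_2$ is defined up to conjugation, so the unordered pair $\{w_1,w_2\}$ and the number $w_0$ are invariants.

Our second list concerns modified Zakharov--Kuznetsov equations in any dimension $n\ge2$:
\[
u_t+(fu^2+ku+p)u_1+\alpha u_{111}+\beta\Delta'u_1+hu+l=0,\qquad \Delta'=\p_2^2+\dots+\p_n^2,
\]
where all coefficients are scalar functions of $t$ and $f\beta\ne0$.
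Condition (C1) holds, and~\eqref{group} reduces these equations to
\begin{equation}\label{ZK}
u_t+(u^2+k(t)u)u_1+\alpha(t)u_{111}+\beta(t)\Delta'u_1=0,\qquad\beta\ne0.
\end{equation}
Here~\eqref{det} gives $Ae_1=(\tau_t+2a)e_1$, so $\tau$ is affine.
It also shows that $A$ is block diagonal and that its lower block is the sum of a scalar matrix $\mu I$ and a skew-symmetric matrix.
The skew-symmetric part gives the rotations of $(x_2,\dots,x_n)$, which are always admitted. The remaining conditions are
\[
\tau k_t=ak-2b,\qquad \tau\alpha_t=(2\tau_t+6a)\alpha,\qquad \tau\beta_t=2(a+\mu)\beta,\qquad \chi_t=bk\,e_1.
\]

An additive constant in $k$ is removed by a shift of $u$.
For $\tau=0$, a nonzero solution $(a,b,\mu)$ exists only if $\alpha=0$ and $k$ is constant, which is case~7 of Table~2.
Integration for $\tau=t$ and for $\tau=1$ gives cases 1--4, and cases 8 and~9 when $k=\alpha=0$.
If both values of $\tau$ occur, then $\alpha$, $\beta$ and $k_t$ are constant.
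Moreover, $k_t\ne0$ forces $a=1$ for $\tau=t$, and hence $\alpha=0$.
This gives cases 5, 6 and~10, and proves the following assertion.

\begin{theorem}
Up to point equivalence, Table~{\rm 2} contains all equations~\eqref{ZK} with Lie symmetries other than the translations of $x$ and the rotations of $(x_2,\dots,x_n)$.
\end{theorem}

\begin{center}\small\renewcommand{\arraystretch}{1.4}
\textbf{Table 2.} Lie symmetry extensions in class~\eqref{ZK}.\\[1ex]
\begin{tabular}{|c|c|c|c|l|}
\hline
no.&$k$&$\alpha$&$\beta$&\hfil Additional operators\\ \hline
1&$k_0t^a$&$\alpha_0t^{6a+2}$&$\delta t^\rho$&$t\p_t+(2a+1)x_1\p_1+(\frac\rho2-a)\mathcal R+au\p_u$\\
2&$\ln t$&$\alpha_0t^2$&$\delta t^\rho$&$2t\p_t+(2x_1+t-t\ln t)\p_1+\rho\mathcal R-\p_u$\\
3&$k_0e^{at}$&$\alpha_0e^{6at}$&$\delta e^{\rho t}$&$\p_t+2ax_1\p_1+(\frac\rho2-a)\mathcal R+au\p_u$\\
4&$t$&$\alpha_0$&$\delta e^{\rho t}$&$4\p_t-t^2\p_1+2\rho\mathcal R-2\p_u$\\ \hline
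5&$0$&$\alpha_0\ne0$&$\delta$&$\p_t,\ 3t\p_t+x_1\p_1+\mathcal R-u\p_u$\\
6&$t$&$0$&$\delta$&$4\p_t-t^2\p_1-2\p_u,\ t\p_t+3x_1\p_1-\mathcal R+u\p_u$\\ \hline
7&$0$&$0$&$\forall$&$S$\\
8&$0$&$0$&$\delta t^\rho$, $\rho\ne0$&$S,\ 2t\p_t+2x_1\p_1+\rho\mathcal R$\\
9&$0$&$0$&$\delta e^t$&$S,\ 2\p_t+\mathcal R$\\
10&$0$&$0$&$\delta$&$S,\ \p_t,\ t\p_t+x_1\p_1$\\ \hline
\end{tabular}\\[1.5ex]
\parbox{145mm}{Here $\mathcal R=x_2\p_2+\dots+x_n\p_n$, $S=2x_1\p_1-\mathcal R+u\p_u$, $\delta=\pm1$, and $k_0$, $\alpha_0$, $a$, $\rho$ are constants.
In cases 1--4 and 7 the list of operators is complete provided that the equation is not similar to one from a case with more operators.}
\end{center}

Case~5 is the constant coefficient modified Zakharov--Kuznetsov equation.
Its algebra has dimension $\frac12n(n-1)+3$, one less than the maximum. For $n=2$ it agrees with the algebra found in~\cite{HI}.

\section{Conclusion}

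The normalization and the classification obtained in~\cite{V} for class~\eqref{old} have been extended to class~\eqref{main}, in which the number of space variables and the order are arbitrary and the nonlinearity need only satisfy (C2).
In every dimension at most two independent Lie symmetries move the time variable, and the invariance algebra obeys a sharp dimension bound.
For polynomial nonlinearities the bound is attained only by the equations of Theorem~\ref{T4}.

Affine and logarithmic nonlinearities, and principal symbols with vanishing Hessian, are not covered and need a separate study.
We have also not listed the equations with nonpolynomial $F$ that attain the bound.

\end{document}
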